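\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{assertion}{Assertion}

\begin{document}

\title{Universal Stability Boundaries of Strongly Coupled Parametric Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the stability diagram of any number of globally coupled, damped parametric oscillators when the coupling $k$ is large. If the modulations cancel on averaging over the oscillators, the boundary for amplitudes $A\ll\sqrt k$ has a closed form with relative error $O(A^2/k)$, uniformly in the modulation frequency and in the size of the system. For general phases, each resonance tongue depends on a single order parameter. We thereby prove the observed agreement between two anti-phase oscillators and the infinite mean field model. For square waves it extends to amplitudes of order $\sqrt k$, but it can fail when the frequency is also of that order. The least amplitude that causes resonance grows as $k^{1/4}$, with an exact prefactor that we also obtain for rings and other networks. Anti-phase modulation stabilizes strongly coupled oscillators at any fixed frequency, however weak the damping, yet near the frequency of their relative motion it is the most destabilizing choice.
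\end{abstract}

\section{Introduction}
\label{sec:intro}

A periodic variation of stiffness can feed energy into an oscillator faster than friction removes it. Such parametric resonance is met in mechanical structures, electrical circuits, optical cavities and modulated materials. For a single oscillator, and for weak modulation of several, its theory is classical~\cite{Landau,YS,Nayfeh}.

Less is known about oscillators that are modulated strongly and out of step. Bena and Van den Broeck~\cite{BV} solved an infinite, globally coupled model with square wave modulations of uniformly distributed phase, and discovered a collective instability. Copelli and Lindenberg~\cite{CL} studied a dimer, that is, two oscillators whose modulations differ by a phase $\theta$. Their numerical diagrams show a band of stability around $\theta=\pi$ at large coupling and damping. They also show that the $\theta=\pi$ dimer reproduces the collective boundary of the infinite model, increasingly well as the coupling grows. Bena {\em et al.}~\cite{Bena} then distinguished monotonic from oscillatory collective instabilities, solved the adiabatic limit, and saw similar behavior in simulations with nearest neighbor coupling. Kawai, Lindenberg and Van den Broeck~\cite{Kawai} solved the anti-phase dimer exactly. The two exact solutions lead to different transcendental conditions, and to our knowledge the distance between the resulting boundaries has never been estimated. More recent work treats weakly pumped pairs with a phase difference~\cite{Strinati}, symmetry selection rules~\cite{Melkani}, first order tongues on graphs~\cite{Chik}, and modulated chains~\cite{Wu,Kauffman}.

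Three questions remain: 1) How accurately do two oscillators reproduce infinitely many, and where do they cease to do so? 2) What happens for other numbers of oscillators, other phases and other networks? 3) Is anti-phase modulation really the safest choice? We answer them at strong coupling by reducing the Floquet problem to a quartic equation, with an error bound that is uniform in the frequency and in the number of oscillators. Expansions in small amplitude do not suffice as they stand, since the thresholds diverge with the coupling. The quartic itself is familiar from linearized optomechanics~\cite{Genes}, and our tools (Schur complements, small-gain estimates and Rouch\'e's theorem) are standard. The new ingredient is the uniform reduction.

Section~\ref{sec:model} sets up the model. In Section~\ref{sec:results} we state and prove the two main results. Section~\ref{sec:collective} applies them to the dimer and the mean field model and extends the threshold law to networks. Section~\ref{sec:conclusions} contains a summary, and the properties of the quartic are collected in the appendix.

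\section{The model}
\label{sec:model}

In units where the natural frequency is one, the equations of motion are
\begin{equation}
\label{eq:model}
\ddot x_j+\gamma\dot x_j+[1+A\phi_j(t)]x_j+2k(x_j-\av{x})=0,
\qquad \phi_j(t)=s(\omega t+\theta_j),
\end{equation}
with $\gamma,A,\omega>0$ and period $T=2\pi/\omega$. The brackets denote the average over $j$, which may run over $N$ oscillators or over any probability space. The case $N=2$ is the dimer of~\cite{CL}, where $r=1/\omega$. A continuum of uniformly distributed phases is the mean field model of~\cite{BV}.

The waveform $s\not\equiv0$ is real and of bounded variation over a period, with $|s|\le1$ and $s(\tau+\pi)=-s(\tau)$. Its Fourier coefficients $s_l$ therefore vanish for even $l$ and obey $|s_l|\le C/(1+|l|)$. For the square wave $s=\operatorname{sgn}\sin$, $|s_l|=2/(\pi|l|)$ when $l$ is odd. Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend on $\gamma$ and $s$, and on the bounds $M$ and $\omega_1$ where these are introduced, but not on $N$, the phases, $k$, $A$ or $\omega$.

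The phases will enter through the usual order parameters $Z_l=\av{e^{il\theta}}$. We define
\begin{equation}
\sigma_l^2=|s_l|^2(1-|Z_l|^2),\qquad
\sigma^2=\sum_l\sigma_l^2,\qquad
\beta^2=\sum_l|s_lZ_l|^2 .
\end{equation}
Thus $\beta$ is the root mean square of the average modulation $\bar\phi(t)=\av{\phi}$. We call the phases {\em balanced} if $\beta=0$, in which case $\sigma_l=|s_l|$. The anti-phase dimer and the mean field model are both balanced. Finally, we introduce the frequency of the unmodulated relative motion and two scaled amplitudes,
\begin{equation}
\Omega=\sqrt{1+2k-\gamma^2/4},\qquad a=A/\Omega,\qquad b=A\beta/\omega .
\end{equation}

\subsection{Floquet theory}
\label{sec:floquet}

Let $H$ be the Hilbert space of configurations with norm $\av{|x|^2}^{1/2}$. Write $Px=\av{x}$ for the collective part of $x$ and $Qx=x-Px$ for its relative part. A {\em Floquet exponent} is a number $\lambda$ such that $e^{\lambda T}$ belongs to the spectrum of the one-period propagator on $H\times H$. The system is {\em stable} if all exponents have $\re\lambda<0$, and {\em unstable} if one has $\re\lambda>0$.

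Put $p(\lambda)=\lambda^2+\gamma\lambda+1$. The substitution $x=e^{\lambda t}y$ leads to the operator
\begin{equation}
\cL(\lambda)=D+A\phi,\qquad D=p(\lambda+\partial_t)+2kQ,
\end{equation}
which maps $T$-periodic functions with two square integrable derivatives to square integrable ones. Norms and scalar products of periodic functions include the average over a period. The number $\lambda$ is an exponent exactly when $\cL(\lambda)$ is not invertible. This follows from variation of constants, since a suitable force can steer the system from rest to any state in one period. As $\cL(\lambda+i\omega)$ is unitarily equivalent to $\cL(\lambda)$, it suffices to search the strip
\begin{equation}
\label{eq:strip}
\re\lambda\ge0,\qquad |\im\lambda|\le\omega/2 .
\end{equation}

Let $z=\lambda+\gamma/2$, $w_l=z+il\omega$ and $\xi_l=\im w_l$. On the harmonic $e^{il\omega t}$, the collective and relative parts $D_c$ and $D_r$ of $D$ act as multiplication by
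\begin{equation}
p_l=p(\lambda+il\omega),\qquad q_l=w_l^2+\Omega^2 ,
\end{equation}
respectively. Both zeros of $p$ lie in the left half plane. Moreover $q_l=(w_l-i\Omega)(w_l+i\Omega)$ and $|q_l|^2=(|w_l|^2-\Omega^2)^2+4\Omega^2(\re z)^2$. Hence, in the strip,
\begin{equation}
\label{eq:symbols}
\begin{gathered}
|p_l|\ge c(1+|\lambda|^2+l^2\omega^2),\qquad |q_l|\ge\gamma\Omega,\\
|q_l|\ge c\,(\Omega+|\xi_l|)\bigl(1+\bigl||\xi_l|-\Omega\bigr|\bigr).
\end{gathered}
\end{equation}
We shall use the factorization
\begin{equation}
\label{eq:factor}
\cL=|D|^{1/2}(U+K)|D|^{1/2},\qquad
U=D/|D|,\qquad K=A|D|^{-1/2}\phi\,|D|^{-1/2}.
\end{equation}
Here $U$ is unitary and $K$ is self-adjoint, so $\cL$ is invertible if $\|K\|<1$.

\section{Results}
\label{sec:results}

Let $n\ge0$ be an integer nearest to $\Omega/\omega$. The detuning and the strength of this harmonic are
\begin{equation}
\Delta=n\omega-\Omega,\qquad G=\frac{A^2|s_n|^2(1-|Z_n|^2)}{\Omega}.
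\end{equation}
If $n\ge1$, then $\omega\le2\Omega$ and $n\ge2\Omega/(3\omega)$. Since $s_0=0$, we always have
\begin{equation}
\label{eq:Gbound}
\sigma_n\le C\min(1,\omega/\Omega),\qquad G\le Ca^2\omega^2/\Omega .
\end{equation}
With $h=G\Delta$ and $d=\Delta^2+\gamma^2/4$, the reduced characteristic function is
\begin{equation}
\label{eq:F}
F_\kappa(\lambda)=\lambda^2+\gamma\lambda+\kappa+\frac{h}{\lambda^2+\gamma\lambda+d}.
\end{equation}
It has no zeros with $\re\lambda\ge0$ if and only if (see the appendix)
\begin{equation}
\label{eq:hurwitz}
\kappa+d>0,\qquad -\kappa d<h<h_\kappa\equiv\frac{(d-\kappa)^2}{4}+\frac{\gamma^2(d+\kappa)}{2}.
\end{equation}
For $\kappa=1$ this condition reads $G<G_*(\Delta)$, where $G_*(0)=\infty$ and
\begin{equation}
\label{eq:Gstar}
G_*(\Delta)=
\begin{cases}
d/|\Delta|,&\Delta<0,\\[2pt]
\bigl[(d-1)^2+2\gamma^2(d+1)\bigr]/(4\Delta),&\Delta>0 .
\end{cases}
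\end{equation}
The function $G_*$ attains a positive minimum $G_{\min}$, which depends only on $\gamma$. Our two main results are the following.

\begin{assertion}
\label{as:one}
There are constants $c_1,C_1>0$, depending only on $\gamma$ and $s$, with $C_1c_1^2<1$ and the following property. Let $\Omega\ge1/c_1$ and $\eta\equiv a+b\le c_1$. For any number of oscillators, any phases and any frequency, the system~(\ref{eq:model}) is
\[
\text{stable if } G\le(1-C_1\eta^2)G_*(\Delta),\qquad
\text{unstable if } G\ge(1+C_1\eta^2)G_*(\Delta).
\]
\end{assertion}

\begin{assertion}
\label{as:two}
Let $s$ be the square wave. For all $M,\epsilon>0$ there is $c_2>0$, depending only on $\gamma$, $M$ and $\epsilon$, with the following property. Let $a\le M$ and $b+(1+\omega)/\Omega\le c_2$, and put $\kappa=1-a^2$. If
\begin{equation}
\label{eq:margins}
|\kappa+h/d|\ge\epsilon,\qquad |h-h_\kappa|\ge\epsilon(1+d)^2,
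\end{equation}
then the system is stable when~(\ref{eq:hurwitz}) holds and unstable when it does not. If $\kappa+h/d\le-\epsilon$, it is unstable even without the second condition in~(\ref{eq:margins}).
\end{assertion}

The conditions~(\ref{eq:margins}) only keep the parameters a small distance from the boundaries in~(\ref{eq:hurwitz}). We prove both assertions first for fast and then for slow modulations.

\subsection{Fast modulations}
\label{sec:fast}

In this subsection $\omega\ge1$, $\Omega\ge1$, $a\le M$, and $\lambda$ lies in the strip~(\ref{eq:strip}). The small parameter is
\begin{equation}
\label{eq:delta}
\delta=b^2+a^2\bigl[\omega^{-1}+\min(1,\omega/\Omega)^{1/2}\bigr].
\end{equation}
Note that $a^2/\Omega\le\delta$.

Call a relative harmonic {\em near} if $||\xi_l|-\Omega|<\omega/4$, and {\em far} otherwise. At most two harmonics are near, and the far ones have $|q_l|\ge\Omega\omega/4$. We shall need
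\begin{equation}
\label{eq:sums}
\sum_{\rm far}\frac{1}{(1+|l|)^2|q_l|}\le\frac{C}{\Omega^2},\qquad
\sum_{\rm near}\frac{1}{(1+|l|)^2|q_l|}\le\frac{C\omega^2}{\Omega^3}.
\end{equation}
For the first sum, the terms with $|\xi_l|\le\Omega/2$ have $|q_l|\ge c\Omega^2$. The others have $1+|l|\ge\Omega/(2\omega)$, so their weights $(1+|l|)^{-2}$ add up to at most $C\omega/\Omega$. For the second sum, a near harmonic also has $1+|l|\ge\Omega/(2\omega)$ (trivially so if $\omega>2\Omega$), and $|q_l|\ge\gamma\Omega$.

We now eliminate everything except the collective zeroth harmonic. Let $K'$ be the compression of $K$ to the orthogonal complement of that harmonic. Multiplication by $\phi$ takes harmonic $m$ to harmonic $l$ with the factor $s_{l-m}e^{i(l-m)\theta}$. We bound the blocks with a collective index by their Hilbert--Schmidt norms. Using~(\ref{eq:symbols}), (\ref{eq:sums}) and $\sum_{m\ne0}m^{-2}(1+|l-m|)^{-2}\le C(1+|l|)^{-2}$, we find
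\begin{align}
\|K'_{cc}\|^2&\le C\sum_{l,m\ne0}\frac{A^2\beta^2}{l^2m^2\omega^4}\le Cb^2,\nonumber\\
\|K'_{rc}\|^2&\le C\sum_{l}\sum_{m\ne0}\frac{A^2|s_{l-m}|^2}{m^2\omega^2|q_l|}
\le Ca^2\Bigl(\frac1{\omega^2}+\frac1\Omega\Bigr).\label{eq:Krc}
\end{align}
In the relative block, the part with at least one far index has norm at most $Ca/\sqrt\omega$. The part between near harmonics has zero diagonal because $s_0=0$. If $\omega\le2\Omega$, the two near indices differ by at least $\Omega/\omega$. This part therefore has norm at most $Ca\min(1,\omega/\Omega)$. Altogether,
\begin{equation}
\label{eq:Kprime}
\|K'\|\le C\sqrt\delta .
\end{equation}

Whenever $\|K'\|\le1/2$, the compression $\cL'$ of $\cL$ is invertible. Then $\lambda$ is an exponent exactly when it is a zero of the Schur complement
\begin{equation}
\label{eq:E}
E(\lambda)=p(\lambda)-A^2(\phi,\cL'^{-1}\phi)=p(\lambda)-\bigl(v,(U+K')^{-1}v\bigr),
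\qquad v=A|D|^{-1/2}\phi .
\end{equation}
The first expression shows that $E$ is analytic and is real for real $\lambda$. The collective, far and near parts of $v$ have squared norms at most $Cb^2$, $Ca^2$ and $Ca^2\omega^2/\Omega$, respectively. Consequently, for small $\delta$,
\begin{equation}
\label{eq:outer}
|E-p|\le2\|v\|^2\le C\bigl(b^2+a^2+a^2\omega^2/\Omega\bigr)\le C\delta\omega^2 .
\end{equation}

In the half disc $|\lambda|\le\omega/4$ we can be far more precise. There every harmonic other than $\pm n$ is far. The vector $v$ contains only odd harmonics, and $K'$ maps odd harmonics to even ones. The term of first order in $K'$ therefore vanishes, which leaves the identity
\begin{equation}
\label{eq:parity}
\bigl(v,(U+K')^{-1}v\bigr)=(v,U^{-1}v)+\bigl(K'Uv,(U+K')^{-1}K'U^{-1}v\bigr).
\end{equation}
Suppose that $n$ is odd, and let $\Pi$ project onto the relative harmonics $\pm n$. Since $s_0=s_{2n}=0$, we have $\Pi K'\Pi=0$. The block estimates and $\omega\le2\Omega$ then give $\|K'\Pi\|\le Ca/\sqrt\omega$, so that
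\[
\|K'U^{\pm1}v\|^2\le C\,\frac{a^2}{\omega}\,\frac{a^2\omega^2}{\Omega}+C\delta(a^2+b^2)\le C\delta .
\]
If $n$ is even, then $\Pi v=0$ and the first term is absent. In either case the last term of~(\ref{eq:parity}) is $O(\delta)$, even though $v$ may be large.

It remains to evaluate $(v,U^{-1}v)=A^2\sum_l\sigma_l^2/q_l+O(b^2)$. Partial fractions give
\[
\frac1{q_n}+\frac1{q_{-n}}
=\frac{1}{2i\Omega}\Bigl(\frac1{z+i\Delta}-\frac1{z-i\Delta}\Bigr)+O(\Omega^{-2}).
\]
By~(\ref{eq:Gbound}), the harmonics $\pm n$ thus contribute $-h/(z^2+\Delta^2)+O(\delta)$.

The other harmonics contribute $a^2\sigma^2+O(\delta)$. For $\omega\ge\Omega$ this is clear, since their sum is $O(a^2)$ and $a^2\le\delta$. For $\omega<\Omega$ we use $|w_l|\le C|l|\omega$ for $l\ne0$, together with $|q_l|\ge\Omega^{1/2}||\xi_l|-\Omega|^{3/2}$, to obtain
\[
A^2\sum_{l\ne\pm n}\sigma_l^2\Bigl|\frac1{q_l}-\frac1{\Omega^2}\Bigr|
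\le Ca^2\omega^2\sum_{l\ne\pm n}\frac1{|q_l|}
\le Ca^2\sqrt{\omega/\Omega}.
\]
The two terms missing from $a^2\sigma^2$ are $O(\delta)$ by~(\ref{eq:Gbound}). Since $z^2+\Delta^2=\lambda^2+\gamma\lambda+d$, we arrive at the central estimate
\begin{equation}
\label{eq:central}
\bigl|E(\lambda)-F_{1-a^2\sigma^2}(\lambda)\bigr|\le C\delta
\qquad(\re\lambda\ge0,\ |\lambda|\le\omega/4).
\end{equation}

We can now count exponents. For $1-a^2\le\kappa\le1$ and $\re\lambda\ge0$ we have $|F_\kappa-p|\le a^2+2G/\gamma\le C\delta\omega^2$, while $|p|\ge c\omega^2$ for $|\lambda|\ge\omega/4$. In view of~(\ref{eq:outer}), for small $\delta$ neither $E$ nor $F_\kappa$ vanishes outside the half disc, and $|F_\kappa|\ge c$ on its arc. By Rouch\'e's theorem they have equally many zeros inside, provided that $|E-F_\kappa|<|F_\kappa|$ on the arc and on the imaginary segment.

For Assertion~\ref{as:one} take $\kappa=1$ and $\omega\ge1$. Then $\delta\le2\eta^2$, and~(\ref{eq:central}) gives $|E-F_1|\le C\eta^2$. Suppose that $|G/G_*-1|\ge C_1\eta^2$. Since $h_1\ge c(1+d)^2$, both $|1+h/d|$ and $|h-h_1|/(1+d)^2$ are at least $cC_1\eta^2$. By~(\ref{eq:axis}) in the appendix, $|F_1|$ exceeds the error on the imaginary axis if we choose $C_1$ large and then $c_1$ small. This proves the assertion for $\omega\ge1$.

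For Assertion~\ref{as:two} we have $\sigma^2=1-\beta^2$ and $a^2\beta^2\le b^2$, so~(\ref{eq:central}) holds with $F_{1-a^2}$. By~(\ref{eq:margins}) and~(\ref{eq:axis}), $|F_{1-a^2}|$ has a lower bound on the imaginary axis that depends only on $\gamma$, $M$ and $\epsilon$. We choose $\omega_1$ so large, and $c_2$ so small, that $C\delta$ lies below this bound and below $\epsilon$ for all $\omega\ge\omega_1$. Rouch\'e's theorem then applies. If we know only that $F_\kappa(0)=\kappa+h/d\le-\epsilon$, then $E(0)<0$. Since $E\to+\infty$ along the real axis, there is a positive exponent. This proves the assertion for $\omega\ge\omega_1$.

\subsection{Slow modulations}
\label{sec:slow}

Now let $\omega\le\omega_1$ and $a\le M$, with $\Omega$ large in terms of these bounds. The collective harmonics may be closely spaced, so we keep all of them and eliminate only the relative motion.

We first bound the relative response. Let $V=AQ\phi Q$ and suppose that $(D_r+V)y=f$. Write $y=y_++y_-+y_0$, where $y_\pm$ contains the harmonics with $|\xi_l\mp\Omega|\le\sqrt\Omega$. By~(\ref{eq:symbols}),
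\[
\|y_0\|\le C\Omega^{-3/2}(\|f\|+A\|y\|).
\]
In the two windows, $\pm\im q_l\ge\gamma\Omega/2$. The windows are connected only by those $s_m$ with $||m|\omega-2\Omega|\le2\sqrt\Omega$. There are at most $C\sqrt\Omega/\omega$ such coefficients, each at most $C\omega/\Omega$ in modulus, so the block of $V$ between the windows has norm at most $C\sqrt\Omega$. Take the imaginary part of the scalar product of the equation with $y_+-y_-$. The diagonal blocks of the self-adjoint operator $V$ drop out, and
\[
\tfrac12\gamma\Omega\|y_++y_-\|^2\le\|y\|\bigl(\|f\|+A\|y_0\|+C\sqrt\Omega\,\|y\|\bigr).
\]
The two inequalities give $\|y\|\le C\|f\|/\Omega$ for large $\Omega$. The same bound holds with $V$ multiplied by any factor in $[0,1]$. By the method of continuity, $g=(D_r+V)^{-1}$ exists and $\|g\|\le C/\Omega$.

It follows that $\cL$ is invertible exactly when
\begin{equation}
\cS(\lambda)=D_c+A\bar\phi-B^*gB,\qquad BY=A(\phi-\bar\phi)Y,
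\end{equation}
is invertible on scalar periodic functions $Y$, and then $\cS^{-1}=P\cL^{-1}P$. Put $\|Y\|_1=\||D_c|^{1/2}Y\|$, which controls $(1+|\lambda|)\|Y\|+\|\dot Y\|$. We say that an operator $\mathcal E$ has {\em size} at most $\rho$ if $|(Y',\mathcal EY)|\le\rho\|Y'\|_1\|Y\|_1$ for all $Y$ and $Y'$.

Divide the period into equal intervals $J$ of length between $\ell$ and $2\ell$, where $\ell=\min(1,2\pi/\omega_1)$. The one-dimensional Sobolev inequality gives
\begin{equation}
\label{eq:sobolev}
\frac1T\sum_J\sup_J|Y|^2\le C\|Y\|_1^2 .
\end{equation}
Since $\int_J|\bar\phi|\,dt\le C\beta\sqrt T$, multiplication by $A|\bar\phi|$ has size at most $Cb$.

Next let $f=(\phi-\bar\phi)Y$, with Fourier coefficients $f_l\in H$. For every real interval $I$ of unit length,
\begin{equation}
\label{eq:window}
\sum_{\xi_l\in I}|w_l|^2\|f_l\|^2\le C\|Y\|_1^2 .
\end{equation}
To prove this, write $(z+\partial_t)(\phi_jY)=\phi_j(z+\partial_t)Y+Y\,d\phi_j$. The first term has norm at most $C\|Y\|_1$. The second is a measure whose total variation on $J$ is at most $C\sup_J|Y|$. Convolve it with the kernel $e^{-(1-i\xi)t}$, $t>0$, where $\xi$ is real. By Young's inequality and~(\ref{eq:sobolev}), the result has norm at most $C\|Y\|_1$. The convolution divides the $l$th Fourier coefficient by $1+i(l\omega-\xi)$, which is bounded on the harmonics in question for a suitable $\xi$. Parseval's identity, an average over $j$, and $\|Q\|\le1$ now give~(\ref{eq:window}).

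Let $R=D_r^{-1}$, whose symbol is $\Omega^{-2}(1-w_l^2/q_l)$. We sum~(\ref{eq:window}) over unit intervals, using~(\ref{eq:symbols}) and $|w_l/q_l|\le C/(1+||\xi_l|-\Omega|)$. This yields
\begin{equation}
\label{eq:Rbounds}
\|Rf\|+\|R^*f\|\le\frac{C}{\Omega^2}\|Y\|_1,\qquad
\sum_l\frac{|w_l|^2\|f_l\|^2}{|q_l|}\le C\,\frac{\ln\Omega}{\Omega}\|Y\|_1^2 .
\end{equation}
By the second bound, $B^*(R-\Omega^{-2})B$ has size at most $Ca^2\Omega^{-1}\ln\Omega$. Furthermore, $g-R=-R(V-VgV)R$ and $\|V-VgV\|\le CA$. By the first bound, $B^*(g-R)B$ has size at most $Ca^3/\Omega$. We conclude that
\begin{equation}
\label{eq:slow}
\cS=D_c+A\bar\phi-a^2\bigl(\av{\phi^2}-\bar\phi^2\bigr)+\mathcal E,
\qquad \text{size of }\mathcal E\le Ca^2\,\frac{\ln\Omega}{\Omega}.
\end{equation}

To draw conclusions from~(\ref{eq:slow}) we compare $\cS$ with a Hill operator $\cS_0=D_c+W$, where $W(t)$ is bounded. Suppose that $\cS-\cS_0$ has size at most $\rho$ throughout the strip, and that $\|\cS_0^{-1}\|\le\Lambda$ at some $\lambda$. The identity
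\[
\cS_0^{-1}=D_c^{-1}-D_c^{-1}(W-W\cS_0^{-1}W)D_c^{-1}
\]
bounds $|D_c|^{1/2}\cS_0^{-1}|D_c|^{1/2}$ in terms of $\Lambda$ and $\sup|W|$. For small $\rho$, a Neumann series then shows that $\cS$ is invertible at $\lambda$ and that $\|\cS^{-1}-\cS_0^{-1}\|\le1$. Two consequences follow, with the required smallness of $\rho$ depending only on $\gamma$, $\sup|W|$ and the norms of $\cS_0^{-1}$ that appear.

(i) If $\|\cS_0^{-1}\|\le\Lambda$ for all $\re\lambda\ge0$, the system is stable.

(ii) If $\|\cS_0^{-1}\|\le\Lambda$ on a line $\re\lambda=\lambda_1>0$, while $\Lambda+2<\|\cS_0^{-1}\|<\infty$ at a point to the right of that line, the system is unstable. Indeed, otherwise $\cS^{-1}$ would be analytic for $\re\lambda>0$. Its norm is $i\omega$-periodic and tends to zero as $\re\lambda\to\infty$. The maximum principle would bound this norm by $\Lambda+1$ to the right of the line, a contradiction.

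For Assertion~\ref{as:one} take $\omega_1=1$ and $W=0$. Then $\rho\le C\eta$, and the system is stable by (i). This is what the assertion predicts, because $G\le Ca^2/\Omega<G_{\min}$.

For Assertion~\ref{as:two} take $W=-a^2$. Since $\av{\phi^2}=1$ and $a^2\le A$ for large $\Omega$, we have $\rho\le C(b+\Omega^{-1}\ln\Omega)$. Also $|h|\le C/\Omega$ by~(\ref{eq:Gbound}). For small $c_2$, the condition $|\kappa+h/d|\ge\epsilon$ thus implies $|\kappa|\ge\epsilon/2$, and~(\ref{eq:hurwitz}) holds exactly when $\kappa>0$. The operator $\cS_0$ is diagonal, with symbol $\lambda^2+\gamma\lambda+\kappa$ evaluated at $\lambda+il\omega$. If $\kappa\ge\epsilon/2$, then (i) applies with $\Lambda$ independent of $\omega$. If $\kappa\le-\epsilon/2$, the symbol equals $(\lambda-\lambda_0)(\lambda+\lambda_0+\gamma)$, with $\lambda_0>0$ bounded above and below in terms of $\gamma$, $M$ and $\epsilon$. Then (ii) applies with $\lambda_1=\lambda_0/2$, $\Lambda=2/(\gamma\lambda_0)$, and a real point slightly to the right of $\lambda_0$, all independent of $\omega$. Both assertions are now proved.

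\section{Collective parametric instability}
\label{sec:collective}

For balanced phases $b=0$ and $G=A^2|s_n|^2/\Omega$, so neither assertion retains any trace of the number of oscillators or of their phases. In the range $A\le c_1\Omega$, Assertion~\ref{as:one} places the boundary of {\em every} balanced system at
\begin{equation}
\label{eq:boundary}
\frac1{A^2}=\frac{|s_n|^2}{\Omega\,G_*(n\omega-\Omega)}+O(\Omega^{-2}),
\end{equation}
uniformly in $\omega$. In particular, the boundaries of the anti-phase dimer and of the mean field model differ by a relative amount $O(A^2/k)$. At the tips of the lowest tongues this is $O(k^{-1/2})$.

Each odd $n$ with $s_n\neq0$ produces two tongues, separated by a gap at $\omega=\Omega/n$. For $\Delta<0$ the quartic loses stability through a real root. For $\Delta>0$ it does so through the pair $\pm i\sqrt{(1+d)/2}$. These correspond to the monotonic and oscillatory instabilities of~\cite{Bena}.

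Let $A_{\min}$ be the infimum of the amplitudes at which stability fails for some frequency. The inequality $G_*\ge G_{\min}$ bounds it from below. A frequency $\omega=(\Omega+\Delta)/n$, with $\Delta$ minimizing $G_*$ and $n$ maximizing $|s_n|$, bounds it from above. For all balanced systems we obtain
\begin{equation}
\label{eq:Amin}
A_{\min}=\frac{\sqrt{G_{\min}\Omega}}{\max_n|s_n|}\,\bigl[1+O(\Omega^{-1})\bigr].
\end{equation}
For square waves the leading term is $(\pi/2)\sqrt{G_{\min}}\,(2k)^{1/4}$, and $G_{\min}=\gamma^2+O(\gamma^4)$ at weak damping.

Assertion~\ref{as:two} carries the agreement to amplitudes of order $\sqrt k$ when $\omega\ll\Omega$. If $\omega\ll\sqrt\Omega$, then $G\to0$ by~(\ref{eq:Gbound}). Every balanced square wave system is then stable for $a\le1-\epsilon$ and unstable for $1+\epsilon\le a\le M$, once $k$ is large. The threshold $A\simeq\sqrt{2k}$, derived in~\cite{Bena} for the adiabatic limit of the mean field model, thus holds at every fixed frequency and for every balanced system. The square wave is special here because $\av{\phi^2}=1$. For a sinusoid, the term $a^2\av{\phi^2}$ in~(\ref{eq:slow}) is $a^2\sin^2\omega t$ for the dimer but $a^2/2$ for the mean field model.

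The restrictions on $a$ and $\omega/\Omega$ in the two assertions cannot both be dropped.

\begin{assertion}
\label{as:three}
Let $s$ be the square wave, fix $a>\pi\gamma/2$, and set $\omega=2\Omega$ and $A=a\Omega$. For all large $k$ the mean field model is unstable and the anti-phase dimer is stable.
\end{assertion}

In the mean field model, take initial data of unit norm supported on a short arc of phases. Over one period the mean $\av x$ tends to zero with the length of the arc. The Floquet multipliers of Eq.~(\ref{eq:model}) with $\av x$ deleted are therefore approximate eigenvalues of the full propagator. This single-oscillator equation is unstable when $|\chi|>\cosh(\gamma T/2)$, where~\cite{CL,Bena}
\[
\chi=\cos\frac{(\omega_++\omega_-)T}{2}
-\frac{(\omega_+-\omega_-)^2}{2\omega_+\omega_-}\sin\frac{\omega_+T}{2}\sin\frac{\omega_-T}{2},
\qquad\omega_\pm=\sqrt{\Omega^2\pm A}.
\]
With $T=\pi/\Omega$ we find $|\chi|=1+a^2/(2\Omega^2)+o(\Omega^{-2})$, whereas $\cosh(\gamma T/2)=1+\pi^2\gamma^2/(8\Omega^2)+o(\Omega^{-2})$. This proves the first half.

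In the dimer, $P\phi P=Q\phi Q=0$. Only the block~(\ref{eq:Krc}) and its adjoint remain, so $\|K'\|=O(\Omega^{-1/2})$ and~(\ref{eq:E}) is valid. Since $\|v\|^2=O(\Omega)$, any zero of $E$ in the strip has $|\lambda|=O(\sqrt\Omega)$. For such $\lambda$ all harmonics are far, so that $\|v\|=O(1)$ and the zeros lie in a fixed bounded set. On that set $E$ converges uniformly to
\[
p(\lambda)+a^2\sum_{l\ \rm odd}\frac{|s_l|^2}{4l^2-1},
\]
which has no zeros with $\re\lambda\ge0$. This proves the second half.

We turn to the role of the phase difference. First fix $A$ and $\omega$ and let $k\to\infty$. The square wave dimer has $\beta^2=|\theta-\pi|/\pi$ for $0\le\theta\le2\pi$. Assertion~\ref{as:one} therefore gives, for large $k$, a stable band containing
\[
|\theta-\pi|\le\pi\,(c_1\omega/2A)^2 .
\]
This proves the band reported in~\cite{CL}, and it does so for every $\gamma>0$. The limiting band can be identified as well. Applying (i) and (ii) with $W=A\bar\phi$, we see that for large $k$ the system is stable or unstable according as
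\[
\ddot X+\gamma\dot X+[1+A\bar\phi(t)]X=0
\]
is, the marginal case excepted. Such an averaged equation is what strong diffusive coupling leads one to expect~\cite{Hale}.

The picture is reversed at $\omega=\Omega+\Delta$, with $\Delta\ne0$ fixed. There $b=O(a)$ for any phases, and for $0<\theta<2\pi$ Assertion~\ref{as:one} gives the dimer threshold
\begin{equation}
A_c(\theta)=\frac{\pi}{2}\,\frac{\sqrt{G_*(\Delta)\,\Omega}}{\sin(\theta/2)}\,\bigl[1+O(\Omega^{-1})\bigr].
\end{equation}
The factor $\sin(\theta/2)$ is the intermode coupling also noted in~\cite{Strinati}. To leading order, anti-phase modulation has the {\em lowest} threshold, while the in-phase dimer remains stable up to amplitudes $c\Omega$.

For general phases, $\sin(\theta/2)$ is replaced by $\sqrt{1-|Z_1|^2}$. It was suggested in~\cite{CL} that phase differences near $\pi$ might dominate the collective resonance. For these tongues they play no special role. Three oscillators with phases $0$ and $\pm2\pi/3$ contain no anti-phase pair, yet they have $Z_1=0$ and hence the same leading threshold as the mean field model.

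Finally, the law~(\ref{eq:Amin}) does not require global coupling. Replace $2kQ$ by $kL$, where $L$ is the Laplacian of a finite, connected, undirected graph with positive weights. Let $\mu_1<\mu_2<\cdots$ be its distinct nonzero eigenvalues, $Q_\alpha$ the corresponding projections, and $\Omega_\alpha=(1+k\mu_\alpha-\gamma^2/4)^{1/2}$, assumed real and positive. Put $m_\gamma=\min_{\re\lambda\ge0}|p(\lambda)|$. This equals $\gamma\sqrt{1-\gamma^2/4}$ for $\gamma^2\le2$, and $1$ otherwise.

\begin{assertion}
\label{as:four}
Let the phases be balanced. The network is stable at every frequency if
\begin{equation}
\label{eq:smallgain}
A+A^2/m_\gamma<\gamma\Omega_1 .
\end{equation}
Suppose also that no $\sqrt{\mu_\alpha/\mu_{\alpha'}}$ with $\alpha\ne\alpha'$ is a quotient of odd integers, as is the case for every uniform nearest neighbor ring. Then
\begin{equation}
\label{eq:network}
\lim_{k\to\infty}\frac{A_{\min}^2}{\sqrt k}=\frac{G_{\min}}{\Gamma},\qquad
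\Gamma=\max_{\alpha,\,n\ge1}\frac{|s_n|^2\,\|Q_\alpha e^{in\theta}\|^2}{\sqrt{\mu_\alpha}} .
\end{equation}
\end{assertion}

For the first statement, the blocks of $K$ in~(\ref{eq:factor}) satisfy $K_{cc}=0$, $\|K_{rc}\|^2\le A^2/(m_\gamma\gamma\Omega_1)$ and $\|K_{rr}\|\le A/(\gamma\Omega_1)$. Condition~(\ref{eq:smallgain}) gives $\|K_{rc}\|^2+\|K_{rr}\|<1$, and hence $\|K\|<1$. This bound involves no asymptotics. For global coupling and square waves it is within a factor of about $\pi/2$ of~(\ref{eq:Amin}) at weak damping and large $k$.

For the limit, consider any sequence with $k\to\infty$, $A^2/\sqrt k\to\zeta<\infty$ and arbitrary frequencies. We pass to subsequences freely and let the constants depend on the graph. The estimates~(\ref{eq:sums}), (\ref{eq:Krc}) and~(\ref{eq:Rbounds}) apply in each eigenspace, with $\Omega_\alpha$ in place of $\Omega$, and $\|K_{rr}\|\to0$. For $\omega\le1$, Eq.~(\ref{eq:Rbounds}) gives $\|K_{rc}\|\to0$, so the system is stable. For $\omega\ge1$ we have $\|K'\|\to0$ and
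\[
\|v\|^2\le C\min\bigl(1,\ k^{-1/2}+\omega^2/k\bigr).
\]
The zeros of $E$ thus lie in a bounded set, and there are none if $\omega/\sqrt k\to0$. If instead $\omega\ge c\sqrt k$, let $n_\alpha$ be the integer nearest to $\Omega_\alpha/\omega$, which stays bounded, and put $\Delta_\alpha=n_\alpha\omega-\Omega_\alpha$. The partial fractions used before give, uniformly on bounded sets,
\[
E=p+\sum_\alpha\frac{G_\alpha\Delta_\alpha}{z^2+\Delta_\alpha^2}+o(1),\qquad
G_\alpha=\frac{A^2|s_{n_\alpha}|^2\|Q_\alpha e^{in_\alpha\theta}\|^2}{\Omega_\alpha}.
\]
A term survives in the limit only if $n_\alpha$ is odd and $\Delta_\alpha$ stays bounded. Two such terms would force $\sqrt{\mu_\alpha/\mu_{\alpha'}}=n_\alpha/n_{\alpha'}$, which is excluded. Hence $E$ tends to $p$, or to $F_1$ with $G\le\zeta\Gamma$. If $\zeta\Gamma<G_{\min}$, the system is eventually stable. If $\zeta\Gamma>G_{\min}$, choose $\alpha$ and $n$ attaining $\Gamma$, and set $\omega=(\Omega_\alpha+\Delta)/n$ with $\Delta$ minimizing $G_*$. The limit then has a zero with $\re\lambda>0$, and so does $E$ for large $k$. This proves~(\ref{eq:network}).

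On a ring with unit weights, $\sqrt{\mu_\alpha}=|1-\varrho|$ for a root of unity $\varrho\ne1$. Fix an odd prime and extend its valuation to the algebraic numbers, giving the prime itself valuation $1$. The valuation of $1-\varrho$ is at most $1/2$ if the order of $\varrho$ is a power of that prime, and is zero otherwise~\cite{Washington}. The number $|1-\varrho|$ differs from $1-\varrho$ by a root of unity. A rational value of $\sqrt{\mu_\alpha/\mu_{\alpha'}}$ therefore has valuation zero at every odd prime, and it is a quotient of odd integers only if it equals $1$.

\section{Conclusions}
\label{sec:conclusions}

We have shown that strongly coupled parametric oscillators share one stability diagram, described by the quartic~(\ref{eq:F}). The phases enter each tongue through the single factor $1-|Z_n|^2$. This factor is the same for the anti-phase dimer and the mean field model, which explains their agreement. For $A\ll\sqrt k$ the relative error is $O(A^2/k)$ at all frequencies. For square waves the agreement persists to amplitudes of order $\sqrt k$ when $\omega\ll\sqrt k$, and we exhibited its failure when $A$ and $\omega$ are both of order $\sqrt k$.

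Balancing the phases removes the direct drive on the center of mass, but it maximizes the coupling of the center of mass to the relative motion. For square waves at a fixed frequency, the first effect raises the threshold to $\sqrt{2k}$. If the frequency is free to vary, the second effect limits it to order $k^{1/4}$, with the exact constants~(\ref{eq:Amin}) and~(\ref{eq:network}).

Apart from the bound~(\ref{eq:smallgain}), these results concern large coupling at fixed positive damping, and we have not evaluated the constants in the error terms. We have not described the diagram for $A\gg\sqrt k$. Nor have we described it when $A$ and $\omega$ are both at least of order $\sqrt k$, where Assertion~\ref{as:three} shows that the two models need not agree.

\appendix
\section*{APPENDIX A - Stability of the Quartic}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We derive the Routh--Hurwitz conditions~(\ref{eq:hurwitz}), which are a special case of those used in optomechanics~\cite{Genes}, and then a quantitative version of them.

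Put $u=\lambda^2+\gamma\lambda$. Since $u+d\ne0$ for $\re\lambda\ge0$, the zeros of $F_\kappa$ there solve $(u+\kappa)(u+d)+h=0$. Both values of $\lambda$ belonging to a given $u$ lie in the open left half plane exactly when $\re u<-(\im u)^2/\gamma^2$. If $h\le(d-\kappa)^2/4$, the two roots $u$ are real, and they are negative exactly when $\kappa+d>0$ and $\kappa d+h>0$. Otherwise $\re u=-(\kappa+d)/2$ and $(\im u)^2=h-(d-\kappa)^2/4$, and the condition becomes $h<h_\kappa$. Together these give~(\ref{eq:hurwitz}).

Now let $1-M^2\le\kappa\le1$, and suppose that $|F_\kappa(i\xi)|\le\rho$ for some real $\xi$ and sufficiently small $\rho$. We claim that
\begin{equation}
\label{eq:axis}
\min\Bigl\{\Bigl|\kappa+\frac hd\Bigr|,\ \frac{|h-h_\kappa|}{(1+d)^2}\Bigr\}\le C\rho',
\qquad
\rho'=\begin{cases}\rho,&\kappa=1,\\ \sqrt\rho,&\text{otherwise},\end{cases}
\end{equation}
uniformly in real $h$ and in $d\ge\gamma^2/4$. With $\tau=h/|u+d|^2$ we have
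\[
\im F_\kappa=\gamma\xi(1-\tau),\qquad \re F_\kappa=\kappa+\tau d-(1+\tau)\xi^2 .
\]
The first equation shows that $|\xi|\le C\sqrt\rho$ or $|1-\tau|\le C\sqrt\rho$. For $\kappa=1$ we can replace $\sqrt\rho$ by $\rho$. Indeed, if $|1-\tau|\ge1/2$ then $|\xi|\le2\rho/\gamma$. If not, the second equation gives $|\xi|\ge c$, and hence $|1-\tau|\le C\rho$.

In the case $|\xi|\le C\rho'$ we have $u=O(\rho')$, and
\[
h/d=(F_\kappa-u-\kappa)(1+u/d)=-\kappa+O(\rho').
\]
In the case $|1-\tau|\le C\rho'$, the second equation gives $\xi^2=(\kappa+d)/2+O(\rho'(1+d))$, and therefore
\[
h=\tau\bigl[(d-\xi^2)^2+\gamma^2\xi^2\bigr]=h_\kappa+O\bigl(\rho'(1+d)^2\bigr).
\]
This proves~(\ref{eq:axis}). In particular, $F_1$ has a purely imaginary or vanishing root only if $G=G_*(\Delta)$.

Lastly, the branch $\Delta<0$ of~(\ref{eq:Gstar}) has its minimum $\gamma$ at $\Delta=-\gamma/2$. On the branch $\Delta>0$ we have $G_*\ge\gamma^2(1+\Delta^2)/(2\Delta)\ge\gamma^2$, while $G_*(1)=\gamma^2+O(\gamma^4)$. Thus $G_{\min}=\gamma^2+O(\gamma^4)$ at weak damping, and the oscillatory tongue is then the lower of the two.

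\end{document}
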